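\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{xspace}
\usepackage{hyperref}
\usepackage[capitalize]{cleveref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\PD}{PDTSP\xspace}
\newcommand{\hPD}{$h$-PDTSP\xspace}
\newcommand{\hPC}{$h$-TSP-PC\xspace}
\newcommand{\GapFVS}{\textnormal{Gap-FVS}}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\tsp}{tsp}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\first}{first}
\DeclareMathOperator{\last}{last}
\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\hi}{hi}

\title{Pickup and Delivery Is Exactly Twice as Hard\\ to Approximate as TSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

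\begin{document}
\maketitle

\begin{abstract}
We determine the approximability of the \textit{Pickup and Delivery Traveling Salesman Problem} (\PD), also known as the uncapacitated single-vehicle dial-a-ride problem, in terms of that of metric TSP.
The best known algorithm for \PD goes back to Psaraftis [Transportation Research B, 1983].
It follows a TSP tour twice, which currently gives a factor slightly below $3$.

We show that this algorithm is optimal: every $\rho$-approximation for \PD with $\rho\ge2$ can be turned into a $(\frac{\rho}{2}+\varepsilon)$-approximation for metric TSP, and factors below $2$ are NP-hard.
Our proofs assume the Unique Games Conjecture, for which a proof was recently released [OpenAI 2026].
A key idea is to glue many copies of a TSP instance together, to connect them by requests taken from a hard feedback vertex set instance, and to use the \PD algorithm as an unreliable oracle for satisfiability.
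If the oracle makes no mistake, it lets us solve the TSP instance exactly, and every mistake reveals a short tour.

Our techniques extend to precedence constraints of any constant height $h$, where the approximation threshold is exactly $h$ times that of TSP, for symmetric as well as asymmetric distances.
On trees and in the Euclidean plane, the threshold is exactly $h$.
\end{abstract}

\section{Introduction}

In the metric traveling salesman problem (TSP), we are given a finite metric space $(V,c)$ and look for a shortest closed walk through all of its points.
The factor $\frac32$ of Christofides~\cite{christofides} and Serdyukov~\cite{serdyukov} stood for more than four decades, until Karlin, Klein and Oveis Gharan~\cite{kko,kko-det} lowered it by a small constant.
Chleb\'ik and Chleb\'ikov\'a~\cite{chlebik} showed that factors below $\frac{117}{116}$ are NP-hard.
In the Euclidean plane, Arora~\cite{arora} and Mitchell~\cite{mitchell} gave approximation schemes.
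Although the best possible factor for TSP is unknown, one can sometimes express the best possible factor for a variant in terms of it.
For example, Traub, Vygen and Zenklusen~\cite{tvz} proved that path-TSP and TSP have the same approximability up to an arbitrarily small error.

In many applications, the vehicle carries goods or passengers, and each of them has to be picked up before it can be delivered.
This is the \emph{dial-a-ride} or \emph{pickup and delivery} problem; see~\cite{parragh} for a survey.
For a vehicle of capacity one, Frederickson, Hecht and Kim~\cite{fhk} gave a $\frac95$-approximation.
General finite capacities were studied by Charikar and Raghavachari~\cite{charikar-raghavachari}, by Gupta, Hajiaghayi, Nagarajan and Ravi~\cite{ghnr}, and recently by Zhao and Xiao~\cite{zhao-xiao}.
For the basic version without a capacity, Psaraftis~\cite{psaraftis} gave a $4$-approximation in 1983, which goes twice around a tour obtained from a minimum spanning tree.
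The same argument turns any $\alpha$-approximation for TSP into a $2\alpha$-approximation.
To our knowledge, no algorithm with a better factor has been found since.

Pickups and deliveries are a special case of \emph{precedence constraints}, where the tour has to respect a partial order.
For arbitrary partial orders, Charikar, Motwani, Raghavan and Silverstein~\cite{cmrs} derived polylogarithmic hardness from the shortest common supersequence problem~\cite{jiang-li}, under a quasi-polynomial time assumption.
This has directed attention to special partial orders.
For a single chain, known as Ordered TSP, a black-box use of TSP gives the factor $\alpha+1$.
Armbruster, Mnich and N\"agele~\cite{amn} and B\"ohm, Friggstad, M\"omke and Spoerhase~\cite{bfms} went well below this, to $\frac32+\frac1e$; see~\cite{alimi-ruderer} for further progress.
Armbruster et al.\ also obtain the factor $\ell+\frac12+e^{-\ell}$ for $\ell$ disjoint chains.
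Pickup and delivery lies at the other extreme, with many chains of two elements each, and it is natural to ask whether its black-box factor $2\alpha$ can be beaten as well.

\subsection{Our Contribution and Overview of Techniques}

We answer this question in the negative, and we do so for all precedence constraints of constant height.

\begin{definition}
In the \textit{$h$-stop Pickup and Delivery TSP (\hPD)}, we are given a metric space $(V,c)$, a depot $r\in V$, and a set of \emph{requests} $(v_1,\dots,v_h)\in V^h$.
A closed walk $r=x_0,x_1,\dots,x_m=r$ \emph{serves} such a request if there are indices $p_1\le\dots\le p_h$ with $x_{p_i}=v_i$ for all $i$.
The goal is to find a shortest closed walk that serves all requests.
The case $h=2$ is \PD.
\end{definition}

\begin{definition}
In the \textit{TSP with Precedence Constraints of height $h$ (\hPC)}, we are given a metric space $(V,c)$, a depot $r\in V$, a set $J$ of \emph{jobs} with locations $\loc\colon J\to V$, and a strict partial order $\prec$ on $J$ in which every chain has at most $h$ jobs.
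A \emph{schedule} is a linear extension $\sigma=(j_1,\dots,j_{|J|})$ of $\prec$.
Its cost $c(\sigma)$ is the length of the closed walk $r,\loc(j_1),\dots,\loc(j_{|J|}),r$.
The goal is to find a cheapest schedule.
\end{definition}

Our results use a theorem of Svensson~\cite{svensson} that assumes Khot's Unique Games Conjecture (UGC)~\cite{khot}.
A proof of the UGC was recently released by OpenAI~\cite{openai}, and with it the assumption can be dropped from all of our statements.
We keep it in order to make the dependence visible.

\begin{theorem}\label{thm:pd}
Assume the UGC, and let $\rho\ge1$ and $\varepsilon>0$ be constants.
If there is a $\rho$-approximation algorithm for \PD, then there is a $\max\{1,\frac{\rho}{2}+\varepsilon\}$-approximation algorithm for metric TSP.
\end{theorem}

Thus, a $2.9$-approximation for \PD would give a $1.451$-approximation for TSP.
Together with~\cite{chlebik}, the theorem also excludes all factors below $\frac{117}{58}$ for \PD, unless $\mathrm{P}=\mathrm{NP}$.
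We call the infimum of the approximation factors achievable in polynomial time the \emph{threshold} of a problem.

\begin{theorem}\label{thm:height}
Assume the UGC, and let $h\ge2$ be an integer, $\rho\ge1$ and $\varepsilon>0$, all constant.
If there is a $\rho$-approximation algorithm for \hPD or for \hPC, then there is a $\max\{1,\frac{\rho}{h}+\varepsilon\}$-approximation algorithm for metric TSP.
Consequently, unless $\mathrm{P}=\mathrm{NP}$, the threshold of both problems is exactly $h$ times the threshold of metric TSP.
The same holds if all three problems are taken with asymmetric distances.
\end{theorem}

\begin{theorem}\label{thm:special}
Assume the UGC, and fix an integer $h\ge2$ and $0<\varepsilon<1$.
It is NP-hard to approximate the following problems within $h-\varepsilon$:
(i)~\hPD on stars with unit edge lengths;
(ii)~\hPD in the Euclidean plane;
(iii)~the shortest common supersequence of strings of length at most $h$, with the alphabet as part of the input.
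Each of them has an $(h+\varepsilon)$-approximation algorithm.
\end{theorem}

In particular, the approximation schemes for Euclidean TSP do not extend to the Euclidean dial-a-ride problem studied by Psaraftis.
Its threshold is $2$.

We now describe the ideas behind the proofs, starting with $h=2$.
Suppose that the metric is a star, and view the requests as the arcs of a digraph $D$ on the leaves.
The leaves that a feasible walk visits only once induce an acyclic subgraph of $D$.
This correspondence is known from the work of Timkovskii~\cite{timkovskii} on supersequences of strings of length two; see also~\cite{gotthilf-lewenstein}.
By Svensson's theorem, it is hard to tell whether the largest acyclic induced subgraph contains almost all or almost none of the vertices.
These two known facts already give parts (i) and (iii) of \cref{thm:special} for $h=2$.
Three further steps lead to our main results.

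First, we want the factor $2$ to \emph{multiply} with the loss incurred for TSP.
To this end, we replace each leaf by a \emph{site} consisting of several copies of a given TSP instance, and each arc by all requests between two sites.
If $D$ is almost acyclic, an optimal solution serves almost every site in a single pass.
Conversely, in any solution, the sites in which some delivery precedes some pickup form an acyclic set.
Every other site is toured twice, so if there are many such sites, we can read off a short tour.

Second, this yields a good tour only if $D$ is almost acyclic \emph{and} the \PD algorithm fails to find a large acyclic set in it.
We have to find such a $D$ for every TSP instance.
We do so by running an exact TSP algorithm with a satisfiability oracle, and answering its queries with the help of the \PD algorithm.
If all answers are right, we obtain an optimal tour.
A wrong answer provides a digraph of the kind we need, and we never have to know which answer was wrong.
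Feeding the answers of a heuristic into a self-reduction in order to find inputs on which it fails is an idea of Gutfreund, Shaltiel and Ta-Shma~\cite{gst}.
Here it allows us to compare the two thresholds without knowing whether TSP is NP-hard to approximate all the way up to its threshold.

Third, for $h\ge3$ it does not suffice to use the paths of $D$ as requests.
A path $u\to x\to v$ forces $u$ to be visited before $v$, no matter how often we visit $x$, so a small feedback vertex set no longer gives a cheap solution.
Products of supersequence instances were used by Jiang and Li~\cite{jiang-li} to amplify hardness, but we need a gap that matches the height exactly.
We index the sites by $(h-1)$-tuples of vertices of $D$, and let the constraints between levels $i$ and $i+1$ act on the $i$-th coordinate only.
A feedback vertex then causes just one additional pass for each coordinate in which it occurs.

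\section{TSP with Pickups and Deliveries}\label{sec:main}

This section presents the reduction behind \cref{thm:pd,thm:height}.
We analyze it in \cref{sec:analysis}.

\subsection{Preliminaries and Definitions}

We write $[k]=\{1,\dots,k\}$, and $h\ge2$ is a fixed integer throughout.
Distances are nonnegative, vanish on the diagonal and satisfy the triangle inequality.
Except in the Euclidean case, they are rational.
None of the arguments in \cref{sec:main,sec:analysis} uses symmetry.
We denote by $\opt(I)$ the optimum of an instance $I$, and by $\tsp(P)$ the length of a shortest tour through a point set $P$.

The following lemma turns walks into schedules.

\begin{lemma}\label{lem:sort}
Let $r=x_0,\dots,x_m=r$ be a closed walk in an \hPC instance.
Let $\tau\colon J\to\{0,\dots,m\}$ satisfy $x_{\tau(j)}=\loc(j)$ for all $j$, and $\tau(j)\le\tau(j')$ whenever $j\prec j'$.
Then we can efficiently find a schedule whose cost is at most the length of the walk.
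\end{lemma}
\begin{proof}
Sort the jobs by $\tau$, and break ties according to a fixed linear extension of $\prec$.
The result is a schedule, and its closed walk arises from the given one by skipping and repeating points.
\end{proof}

\begin{lemma}\label{lem:equivalence}
There is a $\rho$-approximation algorithm for \hPD if and only if there is one for \hPC.
Neither reduction changes the metric space.
\end{lemma}
\begin{proof}
Given an \hPD instance, create a separate chain of $h$ jobs for each request.
The walk of any schedule serves all requests.
Conversely, if a walk serves all requests, then the indices $p_i$ define a map $\tau$ as in \cref{lem:sort}.

Given an \hPC instance, create for each nonempty chain $C=(j_1\prec\dots\prec j_k)$ the request $(\loc(j_1),\dots,\loc(j_k))$, padded to length $h$ by repeating its last entry.
There are at most $|J|^h$ requests, and the walk of any schedule serves all of them.
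Conversely, let $x_0,\dots,x_m$ serve all requests.
For a chain $C$ as above, let $e(C)$ be the smallest possible value of $p_k$ among all indices $p_1\le\dots\le p_k$ with $x_{p_i}=\loc(j_i)$ for all $i$.
Let $\tau(j)$ be the maximum of $e(C)$ over all chains $C$ that end in $j$.
Then $x_{\tau(j)}=\loc(j)$.
If $j\prec j'$ and $C$ attains $\tau(j)$, then appending $j'$ to $C$ gives a chain $C'$ with $\tau(j)=e(C)\le e(C')\le\tau(j')$.
So \cref{lem:sort} applies.

In both reductions, solutions can be converted in either direction in polynomial time without increasing their cost.
\end{proof}

We may therefore work with \hPC from now on.
Both problems are often stated with exactly one job at each vertex other than the depot.
This does not affect the thresholds.
Indeed, we may assume that the distances are integers and that $\opt\ge1$.
Give each job its own vertex, and add $\varepsilon/(|J|+1)$ to the distance between any two distinct vertices.
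The cost of every schedule then grows by exactly $\varepsilon\le\varepsilon\cdot\opt$.

A vertex set of a digraph is \emph{acyclic} if it induces no directed cycle.
The complement of an acyclic set is a \emph{feedback vertex set}.

\begin{definition}
We say that $\GapFVS(\gamma,\delta)$ is \emph{NP-hard} if there is a polynomial-time algorithm that maps each Boolean formula $\varphi$ to a digraph $D_\varphi$, say on $n\ge1$ vertices, with the following properties:
(i)~if $\varphi$ is satisfiable, then $D_\varphi$ has a feedback vertex set of size at most $\gamma n$; and
(ii)~if $\varphi$ is unsatisfiable, then every acyclic set of $D_\varphi$ has size at most $\delta n$.
\end{definition}

\begin{theorem}[Svensson~{\cite[Theorem~1.1]{svensson}}]\label{thm:svensson}
Assuming the UGC, $\GapFVS(\delta,\delta)$ is NP-hard for every constant $0<\delta<\frac12$.
\end{theorem}

Svensson states his result for an arbitrary integer $k\ge2$ and constant $\epsilon>0$.
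In the positive case, there are $k$ disjoint sets of at least $\frac{1-\epsilon}{k}n$ vertices each, any $k-1$ of which have an acyclic union.
In the negative case, every feedback vertex set has at least $(1-\epsilon)n$ vertices.
The form above follows by choosing $\frac1k+\epsilon\le\delta$.

\subsection{A simple algorithm}\label{sec:simple}

The upper bounds in our theorems come from the following direct extension of the method of Psaraftis~\cite{psaraftis}.
Compute an $\alpha$-approximate TSP tour through $P=\{r\}\cup\loc(J)$, and follow it $h$ times.
In round $i$, serve those jobs $j$ for which a longest chain ending in $j$ has exactly $i$ elements.
If $j\prec j'$, then $j$ is served in an earlier round than $j'$, so we obtain a schedule.
Every schedule visits all of $P$, and hence our cost is at most $h\alpha\cdot\tsp(P)\le h\alpha\cdot\opt$.

\subsection{Overview of our main reduction}

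Fix rational constants $0<\gamma\le1$ and $0<\delta<\frac1h$ for which $\GapFVS(\gamma,\delta)$ is NP-hard, and fix an integer $L\ge3$.
Let $\mathcal A$ be a $\rho$-approximation algorithm for \hPC.

\subsubsection{Sites and jobs}\label{sec:jobs}

We first define the partial order, which depends on a digraph $D=(N,A)$ with $n$ vertices and on a finite nonempty set $Q$.
The set of \emph{sites} is $W=N^{h-1}$.
For $i\in[h-1]$ and $w,w'\in W$, we write
\[
w\to_i w' \qquad\text{if}\qquad (w_i,w'_i)\in A \ \text{ and }\ w_k=w'_k \text{ for all } k\ne i .
\]
The set of jobs is $J=W\times Q\times[h]$.
We say that the job $(w,q,i)$ has \emph{level} $i$, and its location is the point $(w,q)$.
The \emph{group} $G(w,i)=\{w\}\times Q\times\{i\}$ consists of the jobs of level $i$ at site $w$.
Let $\prec$ be the transitive closure of the relations
\begin{equation}\label{eq:prec}
(w,q,i)\prec(w',q',i+1)\qquad\text{for all } i\in[h-1],\ w\to_i w' \text{ and } q,q'\in Q .
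\end{equation}
Levels increase along $\prec$, so this is a strict partial order whose chains have at most $h$ jobs.

\begin{definition}
For a schedule $\sigma$, let $\first(w,i)$ and $\last(w,i)$ be the first and the last position in $\sigma$ that hold a job of $G(w,i)$.
The interval of positions $[\first(w,i),\last(w,i)]$ is the \emph{window} of $G(w,i)$.
A site $w$ is \emph{separated} if $\last(w,i)<\first(w,i+1)$ for all $i\in[h-1]$.
We write $s(\sigma)$ for the number of separated sites.
\end{definition}

Note that the $h$ windows of a separated site are pairwise disjoint.
Windows of different sites may overlap arbitrarily.

\subsubsection{Obtaining a tour}\label{sec:glue}

Let $(P,c)$ be a TSP instance with $|P|\ge2$, and pick any $r\in P$.
We set $Q=[L]\times(P\setminus\{r\})$, so that locations are triples $(w,\ell,p)$.
For $w\in W$ and $\ell\in[L]$, the points $(w,\ell,p)$ together with the depot $r$ form the \emph{copy} $(w,\ell)$ of $P$, and distances within a copy are those of $P$.
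The distance from $(w,\ell,p)$ to a point $(w',\ell',p')$ of another copy is $c(p,r)+c(r,p')$.
These are the shortest-path distances in the graph obtained by gluing all copies at $r$, so they satisfy the triangle inequality.
We denote the resulting \hPC instance by $I(P,D)$.
It has $hL(|P|-1)n^{h-1}$ jobs and can be constructed in polynomial time.

Let $\sigma$ be a schedule for $I(P,D)$.
The copy $(w,\ell)$ contains exactly one job of level $i$ for each $p\in P\setminus\{r\}$.
Starting at $r$ and visiting these points in the order of their jobs in $\sigma$ gives a tour $T(w,\ell,i)$ of $P$.
We define $T(\sigma)$ to be a shortest tour among all $T(w,\ell,i)$.

\subsubsection{Choosing the digraphs}

The digraphs are supplied by the standard self-reduction of TSP.

\begin{lemma}\label{lem:oracle}
There is a deterministic algorithm $\mathcal E$ that takes a TSP instance and asks whether certain formulas are satisfiable.
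Whatever the answers are, it runs in polynomial time and outputs a tour.
If all answers are correct, this tour is optimal.
\end{lemma}
\begin{proof}
Scale the distances to integers.
Whether a given path extends to a tour of length at most $B$ is a question in NP, so it can be written as a formula by the Cook--Levin theorem.
Determine the optimal value $B$ by binary search.
Then grow a path from $r$, in each step appending a new vertex for which the answer is positive.
If there is no such vertex, append any new vertex.
\end{proof}

\Cref{alg:main} runs $\mathcal E$ and answers its queries by looking at the schedules that $\mathcal A$ returns.

\begin{algorithm}
\caption{Approximating TSP with an algorithm $\mathcal A$ for \hPC}\label{alg:main}
\begin{algorithmic}[1]
\Statex \textbf{Input:} A TSP instance $(P,c)$
\State Set $\mathcal T\gets\emptyset$ and start $\mathcal E$ on $(P,c)$
\For{each formula $\varphi$ that $\mathcal E$ asks about}
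  \State Construct $D_\varphi$ and the instance $I(P,D_\varphi)$, with site set $W$
  \State Run $\mathcal A$ on $I(P,D_\varphi)$ to get a schedule $\sigma$
  \State Add $T(\sigma)$ to $\mathcal T$
  \State Answer ``satisfiable'' if $s(\sigma)<(1-(h-1)\delta)|W|$, and ``unsatisfiable'' otherwise
\EndFor
\State Add the tour that $\mathcal E$ outputs to $\mathcal T$
\State \Return a shortest tour in $\mathcal T$
\end{algorithmic}
\end{algorithm}

\section{Analysis of Algorithm~\ref{alg:main}}\label{sec:analysis}

\Cref{alg:main} makes polynomially many calls to $\mathcal A$, each on an instance of polynomial size.
We prove the following guarantee, from which \cref{thm:pd,thm:height} will follow by choosing the constants.

\begin{lemma}\label{lem:guarantee}
\Cref{alg:main} returns a tour of length at most
\[
\max\biggl\{1,\ \frac{\rho}{h}\cdot\frac{1+(h-1)\gamma}{1-(h-1)\delta}\cdot\frac{L}{L-2}\biggr\}\cdot\tsp(P).
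\]
\end{lemma}

Two of the lemmas below, \cref{lem:batches,lem:separated}, concern only the partial order of \cref{sec:jobs}.
They hold for every $Q$, and we use them again in \cref{sec:special}.

\subsection{Bounding the Optimum}

A \emph{batch} at a site $w$ is a nonempty union of groups $G(w,i)$.
All jobs of a batch can be reached in one pass through the points of $w$.
We show that a small feedback vertex set allows us to use few batches.

\begin{lemma}\label{lem:batches}
Suppose that $D$ has a feedback vertex set of size at most $\gamma n$.
Then $J$ can be partitioned into a sequence of at most $(1+(h-1)\gamma)|W|$ batches such that whenever $j\prec j'$, the batch of $j$ comes strictly before the batch of $j'$.
\end{lemma}
\begin{proof}
Let $X$ be such a feedback vertex set, and let $\pi\colon N\setminus X\to[n]$ be a topological numbering of $D-X$.
For $v\notin X$, put $\lo(v)=\hi(v)=\pi(v)$.
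For $v\in X$, put $\lo(v)=0$ and $\hi(v)=n+1$.
Then
\begin{equation}\label{eq:lohi}
\lo(u)<\hi(v)\qquad\text{for every arc }(u,v)\in A .
\end{equation}
Indeed, if $u,v\notin X$, this holds by the choice of $\pi$.
If $u\in X$, then $\lo(u)=0<\hi(v)$.
If $v\in X$, then $\lo(u)\le n<\hi(v)$.

We assign to the group $G(w,i)$ the \emph{time}
\[
t(w,i)=\sum_{k=1}^{i-1}\hi(w_k)+\sum_{k=i}^{h-1}\lo(w_k).
\]
If $w\to_i w'$, then $t(w,i)$ and $t(w',i+1)$ differ only in the term for $k=i$.
By \eqref{eq:lohi},
\[
t(w',i+1)-t(w,i)=\hi(w'_i)-\lo(w_i)>0 .
\]
Thus time increases strictly along the relations \eqref{eq:prec}, and therefore along $\prec$.
We merge the groups that have the same site and the same time into one batch, and we sort the batches by time, breaking ties arbitrarily.
This sequence has the required order.

It remains to count the batches.
For a site $w$ and $i\in[h-1]$, we have $t(w,i+1)-t(w,i)=\hi(w_i)-\lo(w_i)$, which is zero unless $w_i\in X$.
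So there are at most $1+|\{i\in[h-1]: w_i\in X\}|$ batches at $w$.
Summing over all sites gives
\[
|W|+(h-1)\,|X|\,n^{h-2}\le(1+(h-1)\gamma)|W| . \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:opt}
If $D$ has a feedback vertex set of size at most $\gamma n$, then
\[
\opt(I(P,D))\le(1+(h-1)\gamma)\,|W|\cdot L\cdot\tsp(P).
\]
\end{lemma}
\begin{proof}
Go through the batches of \cref{lem:batches} in order.
For a batch at site $w$, follow an optimal tour from $r$ to $r$ in each of the $L$ copies $(w,\ell)$.
This pass has length $L\cdot\tsp(P)$ and visits the locations of all jobs in the batch.
Concatenate the passes, and let $\tau$ map each job to the visit of its location in the pass of its own batch.
Then $\tau$ increases along $\prec$, and \cref{lem:sort} gives the claim.
\end{proof}

\subsection{Counting Separated Sites}

Next we show that a schedule with few separated sites certifies the existence of a large acyclic set.

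\begin{lemma}\label{lem:separated}
If there is a schedule $\sigma$ with $s(\sigma)<(1-(h-1)\delta)|W|$, then $D$ has an acyclic set of more than $\delta n$ vertices.
\end{lemma}
\begin{proof}
For $i\in[h-1]$, let
\[
U_i=\{w\in W : \first(w,i+1)\le\last(w,i)\}.
\]
Every site that is not separated lies in some $U_i$, and there are more than $(h-1)\delta|W|$ such sites.
Hence we can fix an index $i$ with $|U_i|>\delta|W|=\delta n^{h-1}$.

There are $n^{h-2}$ ways to fix all coordinates except the $i$-th.
By averaging, we can fix them such that the set $S=\{v\in N : w^v\in U_i\}$ has more than $\delta n$ elements, where $w^v$ denotes the site with these fixed coordinates and with $i$-th coordinate $v$.

Let $(u,v)$ be an arc of $D$ with $u,v\in S$.
Then $w^u\to_i w^v$, so by \eqref{eq:prec} all jobs of $G(w^u,i)$ precede all jobs of $G(w^v,i+1)$.
Since $w^v\in U_i$, we obtain
\[
\last(w^u,i)<\first(w^v,i+1)\le\last(w^v,i).
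\]
So the function $v\mapsto\last(w^v,i)$ increases strictly along every arc inside $S$, and $S$ is acyclic.
\end{proof}

\subsection{Bounding the Tour Cost}

A schedule may leave and re-enter a copy many times, and a single stay in a copy may serve jobs from two windows.
The next lemma shows that the latter affects at most two copies per window.
This is the reason for having $L$ copies at each site.

\begin{lemma}\label{lem:cost}
Every schedule $\sigma$ for $I(P,D)$ satisfies $c(\sigma)\ge s(\sigma)\cdot h\,(L-2)\cdot c(T(\sigma))$.
\end{lemma}
\begin{proof}
No job is located at $r$, so each job lies in exactly one copy.
A \emph{run} is a maximal interval of positions of $\sigma$ whose jobs lie in the same copy.
For a run $R$, let $c(R)$ be the length of the walk that starts at $r$, visits the locations of the jobs of $R$ in order, and returns to $r$.
Consecutive runs lie in different copies, and distances between different copies are measured through $r$.
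Therefore
\begin{equation}\label{eq:runs}
c(\sigma)=\sum_{R\text{ run}}c(R).
\end{equation}

Let $\mathcal R(w,\ell,i)$ be the set of runs that contain a job of level $i$ from the copy $(w,\ell)$.
If we concatenate the walks of these runs in the order of $\sigma$ and shortcut to the jobs of level $i$, we obtain the tour $T(w,\ell,i)$.
Hence
\begin{equation}\label{eq:onetour}
\sum_{R\in\mathcal R(w,\ell,i)}c(R)\ \ge\ c(T(w,\ell,i))\ \ge\ c(T(\sigma)).
\end{equation}

Call a triple $(w,\ell,i)$ \emph{good} if $w$ is separated and all runs in $\mathcal R(w,\ell,i)$ are contained in the window of $G(w,i)$.
Fix a separated site $w$ and a level $i$.
For each $\ell$, every run in $\mathcal R(w,\ell,i)$ meets this window.
The runs are disjoint intervals, so at most two of them meet the window without being contained in it.
Each of these two lies in a single copy.
Thus $(w,\ell,i)$ is good for at least $L-2$ values of $\ell$, and there are at least $s(\sigma)\cdot h\,(L-2)$ good triples in total.

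Finally, the sets $\mathcal R(w,\ell,i)$ of distinct good triples are disjoint.
If two triples differ in $(w,\ell)$, their runs lie in different copies.
If they differ only in $i$, their runs lie in different windows of the same separated site.
Summing \eqref{eq:onetour} over all good triples and comparing with \eqref{eq:runs} proves the lemma.
\end{proof}

We can now combine the three bounds.

\begin{proof}[Proof of \cref{lem:guarantee}]
If all answers given to $\mathcal E$ are correct, then $\mathcal T$ contains an optimal tour by \cref{lem:oracle}.
Otherwise, let $\varphi$ be a query that was answered incorrectly, and let $\sigma$ be the schedule computed for it.

Suppose that the answer was ``satisfiable''.
By \cref{lem:separated}, $D_\varphi$ then has an acyclic set of more than $\delta n$ vertices.
So $\varphi$ is satisfiable and the answer was correct, a contradiction.

Hence the answer was ``unsatisfiable'', which means that $s(\sigma)\ge(1-(h-1)\delta)|W|$.
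As this answer was wrong, $\varphi$ is satisfiable, and $D_\varphi$ has a feedback vertex set of size at most $\gamma n$.
By \cref{lem:cost}, the guarantee of $\mathcal A$, and \cref{lem:opt},
\begin{align*}
(1-(h-1)\delta)|W|\cdot h\,(L-2)\cdot c(T(\sigma))
&\le c(\sigma)\\
&\le\rho\cdot\opt(I(P,D_\varphi))\\
&\le\rho\,(1+(h-1)\gamma)|W|\cdot L\cdot\tsp(P).
\end{align*}
Since $T(\sigma)\in\mathcal T$, the claim follows.
\end{proof}

\begin{proof}[Proof of \cref{thm:pd,thm:height}]
By \cref{lem:equivalence}, we may assume that the given algorithm is for \hPC.
By \cref{thm:svensson}, we may take $\gamma=\delta$ to be an arbitrarily small constant.
As $\delta\to0$ and $L\to\infty$, the second term of the maximum in \cref{lem:guarantee} tends to $\frac{\rho}{h}$.
For suitable constants, \cref{alg:main} is therefore a $\max\{1,\frac{\rho}{h}+\varepsilon\}$-approximation algorithm.
The case $h=2$ is \cref{thm:pd}.

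Now let $\alpha^\ast$ be the threshold of TSP, and assume $\mathrm{P}\ne\mathrm{NP}$, so that $\alpha^\ast>1$ by~\cite{chlebik}.
By \cref{sec:simple}, the threshold of \hPC is at most $h\alpha^\ast$.
If some factor $\rho<h\alpha^\ast$ were achievable, then for small $\varepsilon$ we would obtain the factor $\max\{1,\frac{\rho}{h}+\varepsilon\}<\alpha^\ast$ for TSP, which is impossible.
By \cref{lem:equivalence}, \hPD has the same threshold.

The instance $I(P,D)$ is symmetric whenever $(P,c)$ is, and no step of the analysis relied on symmetry.
So the argument covers both the symmetric and the asymmetric case.
\end{proof}

\section{Stars, the Plane and Supersequences}\label{sec:special}

In this section we prove \cref{thm:special}.
For the upper bounds in (i) and (ii), we use the algorithm of \cref{sec:simple} with an optimal tour, which is easy to find on any tree, or with a Euclidean approximation scheme~\cite{arora,mitchell}.
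For (iii), we list the letters that occur in the input and repeat this list $h$ times.

For the lower bounds, fix a small rational $\delta>0$, and let $D=D_\varphi$ be given by \cref{thm:svensson}.
We use the partial order of \cref{sec:jobs} and abbreviate
\[
M=|W|,\qquad M^+=(1+(h-1)\delta)M,\qquad M^-=(1-(h-1)\delta)M .
\]
If $\varphi$ is satisfiable, \cref{lem:batches} gives a sequence of at most $M^+$ batches.
If $\varphi$ is unsatisfiable, \cref{lem:separated} shows that every schedule has at least $M^-$ separated sites.
The ratio $M^-/M^+$ tends to $1$ as $\delta\to0$.
In (i) and (ii), it suffices to construct \hPC instances, by \cref{lem:equivalence}.

\paragraph{Stars.}
Let $P$ consist of two points at distance $1$.
Then the metric of $I(P,D)$ is that of a star with unit edge lengths, and the only tour of $P$ has length $2$.
If $\varphi$ is satisfiable, the optimum is at most $2LM^+$ by \cref{lem:opt}.
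Otherwise it is at least $2h(L-2)M^-$ by \cref{lem:cost}.
The ratio of these bounds exceeds $h-\varepsilon$ when $\delta$ is small and $L$ is large.

\paragraph{The Euclidean plane.}
We cannot glue copies in the plane.
Instead, we make each site so large that the travel between sites is negligible.
Identify the sites with $0,\dots,M-1$, let $K=\lceil 2M/\delta\rceil$, and set $Q=\{0,1\}\times[K]$.
Place the point $(w,(a,b))$ at $(2w+a,\,b)\in\mathbb Z^2$, and place the depot at the origin.
Thus each site consists of two adjacent columns of $K$ points, and distinct points have distance at least $1$.

Suppose that $\varphi$ is satisfiable.
For a batch at site $w$, we walk from the depot to $(2w,1)$, up the first column, down the second column, and back to the depot.
This pass has length at most
\[
(2w+1)+(2K-1)+(2w+2)\le 2K+4M\le 2K(1+\delta).
\]
As in the proof of \cref{lem:opt}, the optimum is at most $2K(1+\delta)M^+$.

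Suppose that $\varphi$ is unsatisfiable, and consider any schedule.
Fix a separated site $w$ and a level $i$.
For each of the $2K$ points of $w$, take the first position in the window of $G(w,i)$ whose job is located at that point.
Mark this position, unless it is the first position of the window.
The job preceding a marked position lies in the window and is therefore located at a different point.
So the move into each marked position has length at least $1$.
Each window marks at least $2K-1\ge2K(1-\delta)$ positions.
No position is marked twice, because its job determines $w$ and the windows of $w$ are disjoint.
Hence the schedule costs at least $2K(1-\delta)\,hM^-$.
The ratio of the two bounds exceeds $h-\varepsilon$ when $\delta$ is small.

\paragraph{Supersequences.}
Let $Q$ have a single element, so that jobs are pairs $(w,i)$.
The alphabet is $W$.
For each nonempty chain $C$ of jobs, the input contains the string formed by the sites of $C$ in order.
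These are polynomially many strings, each of length at most $h$.

If $\varphi$ is satisfiable, write down the sites of the batches of \cref{lem:batches} in order.
The jobs of a chain lie in strictly increasing batches, so this is a common supersequence of length at most $M^+$.

Suppose that $\varphi$ is unsatisfiable, and let $x_1\dots x_m$ be a common supersequence.
For a chain $C$, let $e(C)$ be the length of the shortest prefix that contains the string of $C$ as a subsequence.
Let $\tau(w,i)$ be the maximum of $e(C)$ over all chains that end in $(w,i)$, so that $x_{\tau(w,i)}=w$.
Appending a job to a chain strictly increases $e$, and hence $\tau$ increases strictly along $\prec$.
We therefore obtain a schedule by sorting the jobs by $\tau$ and breaking ties by \emph{decreasing} level.
By this rule for ties, every separated site $w$ satisfies $\tau(w,1)<\dots<\tau(w,h)$, so the letter $w$ occurs at least $h$ times.
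It follows that $m\ge hM^-$.
Again the ratio exceeds $h-\varepsilon$ for small $\delta$, which completes the proof of \cref{thm:special}.

\section{Discussion}

For Ordered TSP, LP rounding gives a much better factor than a black-box use of TSP.
For pickups and deliveries, and for any constant height, the black-box factor is the right answer: any constant improvement has to come from a better algorithm for TSP itself.

The UGC enters our proofs only through \cref{thm:svensson}, and a weaker separation holds without it.
By the 2-to-2 games theorem~\cite{kms-is,dkkms,kms}, for every small $\delta>0$ it is NP-hard to distinguish $n$-vertex graphs with an independent set of size at least $(1-\frac{1}{\sqrt2}-\delta)n$ from graphs in which all independent sets have size at most $\delta n$.
Replacing each edge by two opposite arcs shows that $\GapFVS(\frac1{\sqrt2}+\delta,\delta)$ is NP-hard.
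By \cref{lem:guarantee}, the threshold of \PD is therefore at least $4-2\sqrt2>1.17$ times that of TSP, assuming only $\mathrm{P}\ne\mathrm{NP}$.

The reduction also applies in some related settings.
If $\mathcal A$ is randomized and achieves the factor $\rho$ in expectation, we repeat each call polynomially often and keep the cheapest schedule.
By Markov's inequality, all calls are then within $(1+\varepsilon)\rho$ of the optimum with high probability, and our analysis goes through with this factor.
Moreover, gluing at a vertex preserves both unit edge lengths and planarity.
So, under the UGC, a $\rho$-approximation for \hPD on the metrics of unweighted graphs, or of planar graphs, gives a $\max\{1,\frac{\rho}{h}+\varepsilon\}$-approximation for TSP on the same class.

Our instances have $n^{h-1}$ sites, so the results are limited to constant $h$.
It would be interesting to know how fast $h$ can grow with the input size before the factor $h$ stops being optimal.
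Our constructions also need either many branches or a second dimension, and they do not determine the threshold of \hPD on the line.

\end{document}
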